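\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Li}{\op{Li}}
\newcommand{\Cl}{\op{Cl}}
\newcommand{\Gl}{\op{Gl}}
\newcommand{\SLs}{\op{SLs}}
\newcommand{\ad}{\op{ad}}
\newcommand{\per}{\op{per}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}

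\begin{document}

\title{Iterated Nielsen and Log-sine Integrals\\
and the Conjectures of Zlobin and Umezawa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine the generating functions of iterated Nielsen integrals at $-1$ and of
iterated log-sine integrals at $\pi/3$. At $-1$, a congruence modulo $2$ shows
that every Euler sum is a linear combination, with odd denominators, of the
values $\Li_{k_1,\ldots,k_r}(-1)$ of the same weight in which each $k_j$ is $1$
or $2$. This proves the spanning conjecture of Zlobin. At $\pi/3$, a congruence
modulo $3$ proves Umezawa's conjecture that shifted log-sine integrals span the
multiple zeta values, together with its analogue for multiple Clausen and
Glaisher values. The first proof is elementary and the second uses mixed Tate
motives.
\end{abstract}

\section{Introduction}

For positive integers $k_1,\ldots,k_r$ and signs $\varepsilon_j=\pm1$ with
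$(k_1,\varepsilon_1)\ne(1,1)$, the \emph{Euler sum}, or alternating multiple
zeta value,
\begin{equation}\label{eq:euler}
  \zeta(\bk;\boldsymbol\varepsilon):=\sum_{n_1>\cdots>n_r>0}
  \frac{\varepsilon_1^{n_1}\cdots\varepsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}
\end{equation}
has \emph{weight} $w=|\bk|:=k_1+\cdots+k_r$ and \emph{depth} $r$. When all signs
are $+1$ this is the \emph{multiple zeta value} $\zeta(\bk)$. When only
$\varepsilon_1$ is $-1$ it is the polylogarithmic value $\Li_\bk(-1)$.

Our subject is small explicit families which span these numbers. Such families
provide normal forms, for instance in the calculation of Feynman diagrams
\cite{bbv} and in the evaluation of log-sine integrals \cite{bs}. Broadhurst
\cite{broadhurst} conjectured that the Euler sums of weight $w$ span a
$\Q$-vector space whose dimension is the Fibonacci number $f_w$, where
$f_0=f_1=1$. The upper bound is due to Deligne and Goncharov \cite{dg}. In 2007
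Zlobin \cite[\S8]{zlobin} proposed as a basis the $f_w$ numbers
\begin{equation}\label{eq:zlobin}
  \Li_{k_1,\ldots,k_r}(-1),\qquad k_j\in\{1,2\},\quad k_1+\cdots+k_r=w;
\end{equation}
see also \cite{zhao} and \cite[Appendix A]{bbv}. That these numbers span is the
counterpart of Hoffman's conjecture \cite{hoffman} on the $\zeta(\bk)$ with
$k_j\in\{2,3\}$, which was proved by Brown \cite{brown}.

In Section~\ref{sec:minus1} we prove that the numbers \eqref{eq:zlobin} span,
and that only odd denominators are needed (Theorem~\ref{thm:zlobin}). Other
spanning families have been found by Deligne \cite{deligne}, Glanois
\cite{glanois}, Charlton \cite{charlton} and Machida \cite{machida}, but to our
knowledge Zlobin's conjecture has remained open. The closest earlier result is
that of Hirose and Sato \cite{hs}. They reduce Euler sums to a family of
Deligne's type, with odd denominators once each sum of depth $r$ has been
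multiplied by $2^r$. No such rescaling occurs here.

Section~\ref{sec:pi3} concerns Umezawa's \emph{shifted log-sine integrals}
\begin{equation}\label{eq:sls}
  \SLs(k_1,\ldots,k_r):=\int_{0<\theta_1<\cdots<\theta_r<\frac\pi3}
  \prod_{j=1}^r\Bigl(\theta_j-\frac\pi3\Bigr)^{k_j-2}
  \log\Bigl(2\sin\frac{\theta_j}2\Bigr)\,\md\theta_j,\qquad k_j\ge2.
\end{equation}
Umezawa \cite[Conjecture 2]{umezawa} conjectured that every multiple zeta value
of depth $d$ is a rational combination of products $\pi^{2m}\SLs(k_1,\ldots,k_r)$
with all $k_j$ odd and $r\le d$. Bachmann \cite{bachmann} recently showed that
these products are rational combinations of multiple zeta values, and left open
whether they span. We prove the conjecture in Theorem~\ref{thm:umezawa}. In
Section~\ref{sec:reducing} we comment on effectivity and on linear independence,
which we do not prove for either family of real numbers.

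The argument at $\pi/3$ uses the method of Borwein and Straub \cite{bs}. They
collect the powers of the logarithm in a log-sine integral into an exponent, as
in $\int(2\sin\frac\theta2)^\lambda\e^{i\mu\theta}\,\md\theta$, and they pass
between the Taylor coefficients and polylogarithms by means of
\begin{equation}\label{eq:log}
  \log(1-\e^{i\theta})=L(\theta)+\frac i2(\theta-\pi),\qquad
  L(\theta):=\log\Bigl(2\sin\frac\theta2\Bigr),\quad 0<\theta<2\pi.
\end{equation}
We iterate this construction, with new exponents for each integration. At $-1$
a generating function of similar form turns out to be even as soon as one exponent
is zero, and Zlobin's conjecture follows from this.

Several further ideas are borrowed. The handling of the two-variable
differential equation in Section~\ref{sec:two} is Drinfeld's \cite{drinfeld}.
The parabola used there is, up to a change of coordinates, the curve of
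\cite{hs}, and the plan of proving a spanning statement modulo $2$ is also found
there. Reducing a pentagon equation modulo $2$, and arriving at words in two
letters of weights $1$ and $2$, is the mechanism of the recent proof of the
Deligne--Drinfeld conjecture \cite{openai,willwacher}. Relatedly, Hirose
\cite{hirose} has obtained Hoffman's family with odd denominators. We do not use
these results. The $3$-adic step in Section~\ref{sec:pi3} is modelled on
\cite{deligne}, and the symmetry $z\mapsto1/z$ is used as in \cite{bachmann}.

\section{Preliminaries}

We write
\[
  \Li_\bk(z):=\sum_{n_1>\cdots>n_r>0}\frac{z^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}},
\]
and $\Li^\star_\bk(z)$ for the same sum over $n_1\ge\cdots\ge n_r>0$. The
\emph{multiple Glaisher function} $\Gl_\bk(\theta)$ is the real part of
$\Li_\bk(\e^{i\theta})$ in even weight and the imaginary part in odd weight. The
\emph{multiple Clausen function} $\Cl_\bk(\theta)$ is the other part. A string of
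$m$ copies of $a$ is written $\{a\}^m$.

Let $\cE_w$ be the additive group generated by the Euler sums of weight $w$, and
let $\Lambda_w\subseteq\cE_w$ be the subgroup generated by the $\Li_\bk(-1)$. We
put $\cE_0=\Lambda_0=\Z$. Up to sign, the Euler sums of weight $w$ are exactly
the iterated integrals
\begin{equation}\label{eq:ii}
  \int_{1>z_1>\cdots>z_w>0}\ \prod_{j=1}^w\frac{\md z_j}{z_j-\alpha_j},
  \qquad\alpha_j\in\{0,1,-1\},\quad\alpha_1\ne1,\quad\alpha_w\ne0.
\end{equation}
The values $\Li_\bk(-1)$ are those with letters $\alpha_j\in\{0,-1\}$, and the
multiple zeta values those with $\alpha_j\in\{0,1\}$. By the shuffle product,
$\cE_v\cE_w\subseteq\cE_{v+w}$ and $\Lambda_v\Lambda_w\subseteq\Lambda_{v+w}$.
Summing \eqref{eq:euler} over all signs retains only even $n_j$. Since $k_1\ge2$
forces $w>r$, this gives
\begin{equation}\label{eq:dup}
  \zeta(\bk)=2^{w-r}\sum_{\boldsymbol\varepsilon}\zeta(\bk;\boldsymbol\varepsilon)\in2\cE_w.
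\end{equation}

Our generating series have values in completed graded algebras, and
$z^x:=\exp(x\log z)$. Limits and error terms are understood coefficientwise, and
$\log^*$ stands for a power of the logarithm that may depend on the coefficient.
Let $\cU$ be a graded ring whose pieces $\cU_w$ are free abelian groups of finite
rank. A series over $\cU$ is \emph{admissible} if its part of weight $w$ lies in
$\cE_w\otimes\cU_w$ for each $w$. Two admissible series are \emph{congruent},
written $\equiv$, if these parts agree modulo $2\cE_w\otimes\cU_w$. Congruences
may be multiplied, and they are preserved by graded ring homomorphisms.

For noncommuting letters $x,y,y'$ of weight $1$, the equation
\begin{equation}\label{eq:kz}
  \frac{\md F}{\md z}=\Bigl(\frac xz+\frac y{z-1}+\frac{y'}{z+1}\Bigr)F,\qquad0<z<1,
\end{equation}
has a unique solution $F=H(z)z^x$ with $H$ analytic for $|z|<1$ and $H(0)=1$. We set
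\[
  \Psi(x,y,y'):=\lim_{z\to1}(1-z)^{-y}F(z),\qquad
  \Phi(x,y):=\Psi(x,y,0),\qquad G(x,y):=\Psi(x,0,y).
\]
Thus $\Phi$ is Drinfeld's associator. The next statement is standard. We include
the proof because integrality matters.

\begin{proposition}\label{prop:int}
The series $\Psi$ is admissible, and every Euler sum is, up to sign, one of its
coefficients. We have $\Phi\equiv1$. The coefficients of $G$ of weight $w$ lie in
$\Lambda_w$, and the coefficient of $x^{k_1-1}y\cdots x^{k_r-1}y$ in $G$ is
$(-1)^r\Li_\bk(-1)$.
\end{proposition}

\begin{proof}
The function $H$ satisfies
\[
  \frac{\md H}{\md z}=\frac{[x,H]}z+\Bigl(\frac y{z-1}+\frac{y'}{z+1}\Bigr)H .
\]
By induction on the weight, each coefficient of $H-1$ is an integer combination
of iterated integrals from $0$ to $z$ whose innermost letter is nonzero. For a
word not ending in $x$ it is the single iterated integral given by that word.
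The coefficients of $(1-z)^{-y}$ are, up to sign, iterated integrals with all
letters $1$. Now
\[
  \Psi=1+\int_0^1(1-z)^{-y}\Bigl(\frac{[x,H]}z+\frac{y'H}{z+1}\Bigr)\md z,
\]
and the shuffle product expresses each coefficient as an integer combination of
integrals \eqref{eq:ii}. A word which neither begins with $y$ nor ends with $x$
has the corresponding integral \eqref{eq:ii} as its coefficient. For $\Phi$ only
the letters $0,1$ occur, so \eqref{eq:dup} applies. For $G$ only the letters
$0,-1$ occur.
\end{proof}

\section{Values at $-1$}\label{sec:minus1}

\subsection{Iterated Nielsen integrals}

By \eqref{eq:log}, the generating function used in \cite{bs} for log-sine
integrals at $\pi$ integrates $(1-\xi)^\lambda$, times a power of $\xi$, along a
path ending at $\xi=-1$. A similar integral, with the path starting at $0$ and $\xi=-z$, can be iterated.
The Taylor coefficients are then the \emph{iterated Nielsen integrals}
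\begin{equation}\label{eq:nielsen}
  N(m_1,\ldots,m_r):=\int_{1>z_1>\cdots>z_r>0}\ \prod_{j=1}^r
  \frac{\log^{m_j}(1+z_j)}{m_j!}\,\frac{\md z_j}{z_j},\qquad m_j\ge0,
\end{equation}
of weight $m_1+\cdots+m_r+r$. If $m_r=0$ we restrict to $z_r>\epsilon$, which
gives a polynomial in $\log\epsilon$ up to $o(1)$, and take its constant term.
The classical Nielsen values are
\[
  N(\{0\}^a,m)=(-1)^m\Li_{a+2,\{1\}^{m-1}}(-1),\qquad m\ge1.
\]

Let $G_r(t_0,\ldots,t_r)$ be the series in commuting variables obtained from the
part of $G$ of degree $r$ in $x$ by the substitution
\begin{equation}\label{eq:code}
  y^{a_0}xy^{a_1}\cdots xy^{a_r}\longmapsto t_0^{a_0}t_1^{a_1}\cdots t_r^{a_r}.
\end{equation}

\begin{proposition}\label{prop:gf}
For $r\ge0$,
\begin{equation}\label{eq:gf}
  G_r(t_0,\ldots,t_r)=2^{t_0}\sum_{m_1,\ldots,m_r\ge0}N(m_1,\ldots,m_r)
  \prod_{j=1}^r(t_j-t_{j-1})^{m_j}.
\end{equation}
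\end{proposition}

\begin{proof}
Write the solution that defines $G$ as $(1+z)^yK(z)$. Then
\[
  \frac{\md K}{\md z}=\frac{(1+z)^{-y}\,x\,(1+z)^{y}}z\,K,\qquad
  K(\epsilon)=\epsilon^x+O(\epsilon\log^*\epsilon).
\]
Solve this by iteration from $\epsilon$ to $1$ and take the constant term in
$\log\epsilon$. Under \eqref{eq:code} the $j$-th factor contributes
$(1+z_j)^{t_j-t_{j-1}}\,\md z_j/z_j$, and $G=2^yK(1)$.
\end{proof}

\subsection{An equation in two variables}\label{sec:two}

Let $\cU$ be the ring generated by $A_0,A_1,B_0,B_1,C$, all of weight $1$, subject to
\begin{equation}\label{eq:rel}
  [B_i,A_{1-i}]=[B_i,A_i+C]=[C,A_i+B_i]=0,\qquad i=0,1.
\end{equation}
Equivalently, $[B_i,A_{1-i}]=0$ and $[B_i,A_i]=[A_i,C]=-[B_i,C]$. These relations
prescribe derivations by which $B_0$ and $B_1$ act on the free ring
$\Z\langle A_0,A_1,C\rangle$. Hence $\cU$ has a $\Z$-basis consisting of the
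products
\begin{equation}\label{eq:basis}
  (\text{word in }A_0,A_1,C)\cdot(\text{word in }B_0,B_1).
\end{equation}
The relations are symmetric under $A_i\leftrightarrow B_i$, so the words in
$B_0,B_1,C$ are also part of a $\Z$-basis. The element
\[
  X:=-(A_0+A_1+C)
\]
commutes with $B_0$ and $B_1$.

By \eqref{eq:rel} and partial fractions, the system
\begin{equation}\label{eq:sys}
  \frac{\partial F}{\partial a}=\Bigl(\frac{A_0}a+\frac{A_1}{a-1}+\frac C{a-b}\Bigr)F,
  \qquad
  \frac{\partial F}{\partial b}=\Bigl(\frac{B_0}b+\frac{B_1}{b-1}+\frac C{b-a}\Bigr)F
\end{equation}
is integrable. We solve it on the simply connected region $a<0<b<1$ and approach
the boundary point $(-1,1)$ in three ways: along the line $a=-1$, through
$a=-\infty$, and along the parabola $b=a^2$. Comparing the results gives:

\begin{theorem}\label{thm:two}
We have
\begin{align}
  \Psi(B_0,B_1,C)\,G(X,A_1)&=G(X,A_1+C)\,\Phi(B_0,B_1),\label{eq:line}\\
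  \Psi(A_0+C+2B_0,\,B_1,\,A_1+C+B_1)
  &=2^{B_1}\,G(X,A_1+C)\,\Phi(B_0,B_1)\,\Phi(A_0+C,X).\label{eq:parabola}
\end{align}
\end{theorem}

\begin{proof}
Let $F$ be an invertible solution of \eqref{eq:sys}. The limits
\[
  F_0(a):=\lim_{b\to0}b^{-B_0}F(a,b),\qquad
  F_1(a):=\lim_{b\to1}(1-b)^{-B_1}F(a,b)
\]
exist locally uniformly in $a<0$, because the equations in $b$ for the two
products have at most logarithmic singularities at $b=0$ and $b=1$ respectively.
Since $B_0$ commutes with $A_0+C$ and $A_1$,
\[
  \frac{\partial}{\partial a}\bigl(b^{-B_0}F\bigr)
  =\Bigl(\frac{A_0+C}a+\frac{A_1}{a-1}+O(b\log^*b)\Bigr)b^{-B_0}F .
\]
The same reasoning applies at $b=1$, and so
\begin{equation}\label{eq:sides}
  \frac{\md F_0}{\md a}=\Bigl(\frac{A_0+C}a+\frac{A_1}{a-1}\Bigr)F_0,\qquad
  \frac{\md F_1}{\md a}=\Bigl(\frac{A_0}a+\frac{A_1+C}{a-1}\Bigr)F_1 .
\end{equation}
Multiplying $F$ on the right by a constant, we arrange that
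$F_0(a)=(1+O(a))|a|^{A_0+C}$ as $a\to0$.

We have $F_1(a)=T(a)F_0(a)$, where $T(a)$ is defined from the second equation in
\eqref{eq:sys} as $\Psi$ is defined from \eqref{eq:kz}. In particular,
\[
  T(-1)=\Psi(B_0,B_1,C),\qquad T(a)=\Phi(B_0,B_1)+O(1/|a|)\quad(a\to-\infty).
\]
The estimate holds because each occurrence of $C$ comes with a factor $1/(b-a)$.

In the variable $z=-1/a$, the equations \eqref{eq:sides} become those defining
$G(X,A_1)$ and $G(X,A_1+C)$. Hence the limits
$K_i:=\lim_{a\to-\infty}|a|^XF_i(a)$ exist, and
\begin{equation}\label{eq:atminus1}
  F_0(-1)=G(X,A_1)K_0,\qquad F_1(-1)=G(X,A_1+C)K_1 .
\end{equation}
Since $X$ commutes with $B_0$ and $B_1$, the estimate for $T(a)$ gives
$K_1=\Phi(B_0,B_1)K_0$. Now $F_1(-1)=T(-1)F_0(-1)$ is \eqref{eq:line}.

In the variable $z=a/(a-1)$, the first equation of \eqref{eq:sides} becomes the
one defining $\Phi(A_0+C,X)$. Here $z\sim|a|$ as $a\to0$ and $1-z\sim1/|a|$ as
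$a\to-\infty$. Therefore $K_0=\Phi(A_0+C,X)$, and the right-hand side of
\eqref{eq:parabola} equals $2^{B_1}F_1(-1)$.

Finally put $\widetilde F(z):=F(-z,z^2)$. On this curve $a-1=-(1+z)$,
$b-1=(z-1)(z+1)$ and $a-b=-z(1+z)$. Thus $\widetilde F$ satisfies \eqref{eq:kz} with
\[
  x=A_0+C+2B_0,\qquad y=B_1,\qquad y'=A_1+C+B_1 .
\]
Near $b=0$ we have $F(a,b)=H_a(b)\,b^{B_0}F_0(a)$, where the coefficients of
$H_a(b)$ are convergent power series in $b$ and $b/a$, and $H_a(0)=1$. As $z\to0$
it follows that
\[
  \widetilde F(z)=(1+O(z))\,z^{2B_0}\,(1+O(z))\,z^{A_0+C}
  =(1+O(z\log^*z))\,z^{A_0+C+2B_0}.
\]
So $\widetilde F$ is the solution used to define $\Psi$, and the left-hand side
of \eqref{eq:parabola} is
\[
  \lim_{z\to1}(1-z)^{-B_1}\widetilde F(z)
  =\lim_{z\to1}(1+z)^{B_1}(1-z^2)^{-B_1}F(-z,z^2)=2^{B_1}F_1(-1).\qedhere
\]
\end{proof}

\subsection{Congruences}

All factors in Theorem~\ref{thm:two} are admissible over $\cU$; note that
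$2^{B_1}=G(0,B_1)$. Modulo $2$ the factors $\Phi$ disappear. The first identity
then reduces all Euler sums to values at $-1$.

\begin{corollary}\label{cor:lambda}
For $w\ge0$ we have $\cE_w=\Lambda_w+2\cE_w$.
\end{corollary}

\begin{proof}
By \eqref{eq:line},
\[
  \Psi(B_0,B_1,C)\equiv G(X,A_1+C)\,G(X,A_1)^{-1}.
\]
The part of weight $w$ of the right-hand side lies in $\Lambda_w\otimes\cU_w$.
Compare coefficients in a $\Z$-basis of $\cU$ containing the words in
$B_0,B_1,C$, and apply Proposition~\ref{prop:int}.
\end{proof}

The second identity shows that the generating function \eqref{eq:gf} is even
when one of its exponents vanishes.

\begin{theorem}\label{thm:cong}
Let $1\le j\le r$. After setting $t_j=t_{j-1}$, every coefficient of $G_r$ of
weight $w$ lies in $2\cE_w$. In particular, an integral $N(m_1,\ldots,m_r)$ of
weight $w$ lies in $2\cE_w$ whenever some $m_j$ is zero.
\end{theorem}

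\begin{proof}
Since $\Psi$ is admissible, the term $2B_0$ in \eqref{eq:parabola} may be dropped
modulo $2$. Hence
\begin{equation}\label{eq:mod2}
  \Psi(A_0+C,\,B_1,\,A_1+C+B_1)\equiv2^{B_1}G(X,A_1+C).
\end{equation}
Both sides involve only the subring $\cV$ generated by $A_0,A_1,C,B_1$. It is
spanned by those basis elements \eqref{eq:basis} whose second factor is a power
of $B_1$. So $\cV$ is a direct summand of $\cU$, and \eqref{eq:mod2} holds over
$\cV$. Moreover $\cV$ is presented by the three relations \eqref{eq:rel} with
$i=1$, since these suffice to bring any element to that form.

Let $\cW:=\Z\langle x,y,c\rangle/(cy-yc)$. The assignment
\[
  A_0\mapsto x,\qquad A_1\mapsto y-c,\qquad C\mapsto c,\qquad B_1\mapsto0
\]
respects the three relations, and so defines a homomorphism $\cV\to\cW$. It turns
\eqref{eq:mod2} into
\begin{equation}\label{eq:shift}
  G(x+c,y)\equiv G(-x-y,y).
\end{equation}
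The right-hand side does not contain $c$.

The ring $\cW$ has a $\Z$-basis of products $M_0xM_1x\cdots xM_s$, where each
$M_i$ is a monomial in the commuting letters $y$ and $c$. Consider the terms of
$G(x+c,y)$ of degree $1$ in $c$ and degree $r-1$ in $x$. They come from the words
of $G$ with $r$ letters $x$, on replacing the $j$-th of these letters by $c$. The
letter $c$ then stands in $M_{j-1}$, so different $j$ give different basis
elements. For fixed $j$ the two powers of $y$ adjacent to $c$ merge, which under
\eqref{eq:code} is the substitution $t_j=t_{j-1}$. The first claim now follows
from \eqref{eq:shift}. The second follows by expanding \eqref{eq:gf} in the
variables $t_0$ and $t_i-t_{i-1}$.
\end{proof}

\subsection{Reduction to the indices $1$ and $2$}

\begin{theorem}\label{thm:zlobin}
Let $w\ge1$. Every Euler sum of weight $w$ is a linear combination, with rational
coefficients of odd denominator, of the $f_w$ numbers in any one of the following
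families:
\begin{itemize}
\item[\rm(a)] $\Li_\bk(-1)$, where $|\bk|=w$ and all $k_j\in\{1,2\}$;
\item[\rm(b)] $\Li^\star_\bk(-1)$, for the same $\bk$;
\item[\rm(c)] $\Li_\bk(1/2)$, for the same $\bk$;
\item[\rm(d)] $\dfrac{\log^{m_0}2}{m_0!}\,N(m_1,\ldots,m_r)$, where $m_0,r\ge0$,
$m_1,\ldots,m_r\ge1$ and $m_0+\cdots+m_r+r=w$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi:\cE_w\to\mathbb F_2$ be a nonzero additive map. We show that
$\varphi$ cannot vanish on any of the families (a), (b), (d).

Apply $\varphi$ to the coefficients of $G$ of weight $w$, obtaining
$g\in\mathbb F_2\langle x,y\rangle$. By Corollary~\ref{cor:lambda}, $\varphi$ is
nonzero on $\Lambda_w$, so $g\ne0$. Order the words of weight $w$
lexicographically from the left, with $x>y$. Let
$y^{a_0}xy^{a_1}\cdots xy^{a_r}$ be the largest word that occurs in $g$, and let
$g_r\in\mathbb F_2[t_0,\ldots,t_r]$ be the image under \eqref{eq:code} of the
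part of $g$ of degree $r$ in $x$. Then $t_0^{a_0}\cdots t_r^{a_r}$ is the
smallest monomial of $g_r$ in the lexicographic order with $t_0>\cdots>t_r$.

By Theorem~\ref{thm:cong}, $g_r$ is divisible by each $t_j-t_{j-1}$, and hence by
their product. The smallest monomial of a product is the product of the smallest
monomials. So $t_1\cdots t_r$ divides $t_0^{a_0}\cdots t_r^{a_r}$, that is,
$a_1,\ldots,a_r\ge1$. The largest word of $g$ therefore ends in $y$ and does not
contain $xx$. It is thus the word of an index $\bk$ with entries in $\{1,2\}$,
and $\varphi(\Li_\bk(-1))=1$.

The difference $\Li^\star_\bk(-1)-\Li_\bk(-1)$ is a sum of values whose words
arise from that of $\bk$ by changing some letters $y$ into $x$. These words are
larger, so $\varphi(\Li^\star_\bk(-1))=1$ too. If $\varphi$ vanished on (d), then
\eqref{eq:gf} and Theorem~\ref{thm:cong} would give $g=0$.

Let $\mathcal Y\subseteq\cE_w$ be the group generated by one of these three
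families. We have shown that $\cE_w=\mathcal Y+2\cE_w$. Multiplication by $2$ is
therefore surjective on the finitely generated group $\cE_w/\mathcal Y$, which
must be finite of odd order. This proves the claim for (a), (b) and (d).

For (c), substitute $z=s/(1-s)$ in \eqref{eq:ii}, so that
\[
  \frac{\md z}z=\frac{\md s}s+\frac{\md s}{1-s},\qquad
  \frac{\md z}{1+z}=\frac{\md s}{1-s},\qquad 0<s<\frac12.
\]
For $\bk$ with $l$ entries, all in $\{1,2\}$, we find that $(-1)^l\Li_\bk(-1)$ is
the sum of the $\Li_{\bk'}(1/2)$ over all $\bk'$ obtained from $\bk$ by replacing
some of the entries $2$ by $1,1$. Hence (c) follows from (a).
\end{proof}

\begin{example}
(Weights $3$ and $4$) The known evaluations
\begin{align*}
  \Li_3(-1)&=-6\Li_{2,1}(-1),\\
  \Li_{3,1}(-1)&=2\Li_{2,2}(-1)+10\Li_{2,1,1}(-1),\\
  \Li_4(-1)&=-14\Li_{2,2}(-1)-56\Li_{2,1,1}(-1)
\end{align*}
are of the form (a). Their left-hand sides are $-N(0,1)$, $N(0,2)$ and
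$-N(0,0,1)$, and the even coefficients illustrate Theorem~\ref{thm:cong}. The
first line also shows that a basis containing $\Li_3(-1)$, such as that of
\cite{hs}, produces an even denominator for $\Li_{2,1}(-1)$.
\qede
\end{example}

\begin{remark}
The integrals in (d) multiply by shuffling their indices. For instance,
$N(1)N(2)=N(1,2)+N(2,1)$. Products of Euler sums are therefore immediate in that
family.
\qede
\end{remark}

\section{Values at $\pi/3$}\label{sec:pi3}

In this section $\omega:=\e^{i\pi/3}$, and we work with \eqref{eq:kz} for $y'=0$
and complex $z$. An \emph{index} is a possibly empty sequence of integers $\ge2$,
except in the subscript of $\Li$, $\Cl$, $\Gl$ and the argument of $\zeta$. We
put $\SLs(\emptyset):=1$.

\subsection{Iterated log-sine integrals}

Put
\[
  h:=x+\frac y2,\qquad u_{p,q}:=\ad_h^p\ad_y^q(h)\quad(p\ge0,\ q\ge1),\qquad
  v_k:=\ad_h^{k-1}(y)=-u_{k-2,1}\quad(k\ge2).
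\]
Degrees will refer to the letters $h$ and $y$. Thus $u_{p,q}$ has $h$-degree
$p+1$ and $y$-degree $q$. By Lazard elimination \cite[Theorem 0.6]{reutenauer},
applied first to $y$ and then to $h$, the $u_{p,q}$ freely generate the
commutator subalgebra of the free Lie algebra on $h,y$. They therefore generate a
free associative algebra $\Q\langle u\rangle$. Coefficients of elements of this
algebra are taken with respect to the monomials in the $u_{p,q}$.

Let $F$ now be the solution with $F(z)\sim(1-z)^y$ as $z\to1$ in the upper
half-plane, for the principal branch. Put
\[
  P:=F(\omega),\qquad S:=P\,\e^{i\pi y/2}\,\e^{-i\pi h/3}.
\]
The next result iterates the generating function of \cite{bs}, with $-\ad_y$ and
$-\ad_h$ in the roles of $\lambda$ and $\mu$. Conversions of iterated log-sine
integrals to polylogarithms in other forms are given in \cite{umezawa,bachmann}.

\begin{proposition}\label{prop:S}
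The series $S$ lies in the completion of $\mathbb C\langle u\rangle$. The
coefficient of $v_{k_r}\cdots v_{k_1}$ in $S$ is a nonzero rational multiple of
$i^{|\bk|-r}\SLs(k_1,\ldots,k_r)$.
\end{proposition}

\begin{proof}
By \eqref{eq:log}, on the arc $z=\e^{i\theta}$ we have
$\md F=(ih\,\md\theta+y\,\md L)F$. Define
\[
  S(\theta):=\e^{i(\frac\pi3-\theta)h}\,\e^{-L(\theta)y}\,F(\e^{i\theta})\,
  \e^{i\pi y/2}\,\e^{-i\pi h/3}.
\]
Then $S(\theta)\to1$ as $\theta\to0$, again by \eqref{eq:log}, and $S(\pi/3)=S$
because $L(\pi/3)=0$. Differentiating,
\[
  \frac{\md S(\theta)}{\md\theta}
  =i\Bigl(\e^{i(\frac\pi3-\theta)\ad_h}\bigl(2\sin\tfrac\theta2\bigr)^{-\ad_y}(h)-h\Bigr)S(\theta)
  =i\sum_{p\ge0,\,q\ge1}\frac{\bigl(i(\frac\pi3-\theta)\bigr)^p(-L(\theta))^q}{p!\,q!}\,
  u_{p,q}\,S(\theta).
\]
Solving by iteration and comparing with \eqref{eq:sls} gives the claim.
\end{proof}

\subsection{Motivic input}

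We use the following facts about mixed Tate motives over $\Z[\omega]$. They are
taken from \cite[\S\S1, 2, 4--6]{dg} and \cite{deligne}; see \cite{glanois} for
the language of motivic periods and \cite[\S3]{bachmann} for a summary. The base
points are $\omega$, $\overline\omega$, the tangent vector $1$ at $0$ and the
tangent vector $-1$ at $1$. The last two are denoted by $\mathbf0$ and
$\mathbf1$. Paths are composed from right to left.

\begin{itemize}
\item[(M1)] The effective motivic periods form a graded $\Q$-algebra $\cH$ with
$\cH_0=\Q$. There are a homomorphism $\per:\cH\to\mathbb C$ and an element
$\tau\in\cH_1$ with $\per\tau=i\pi$. The algebra $\cH$ is free over $\Q[\tau]$,
and the dimension of $\cH/\tau\cH$ in weight $w$ is the number of indices of
weight $w$. The motivic Lie algebra is free on generators
$\sigma_2,\sigma_3,\ldots$. Each $\sigma_n$ acts on $\cH$ as a derivation which
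lowers the weight by $n$ and kills $\tau$.

\item[(M2)] For any two base points, the torsor of paths on
$\mathbb P^1\setminus\{0,1,\infty\}$ has de Rham realization
$\Q\langle\langle x,y\rangle\rangle$. On it $\sigma_n$ acts by an operator that
raises the weight by $n$. These operators are compatible with composition of
paths and with the coproduct. They kill $x$ on the loops at $\mathbf0$ and $y$ on
the loops at $\mathbf1$. The holonomy of a path lifts to a group-like series over
$\cH$, and applying $\sigma_n$ to its coefficients has the same effect as
applying the operator to the series. For the paths from $\mathbf0$ to $\mathbf1$
and to $\omega$, the coefficients of $x^{k_1-1}y\cdots x^{k_d-1}y$ are
$(-1)^d\zeta^\mot(\bk)$ and $(-1)^d\Li^\mot_\bk(\omega)$. They have periods
$(-1)^d\zeta(\bk)$ and $(-1)^d\Li_\bk(\omega)$.

\item[(M3)] The generators can be chosen so that the nontrivial automorphism of
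$\Q(\omega)$ sends $\sigma_n$ to $(-1)^{n-1}\sigma_n$. Then the $\sigma_n$ with
even $n$ act as zero on the torsors between $\mathbf0$ and $\mathbf1$, which are
defined over $\Z$. Also, $\sigma_n$ acts on the paths from $\mathbf1$ to
$\overline\omega$ as $(-1)^{n-1}$ times its action on the paths from $\mathbf1$
to $\omega$. The actions are functorial for $z\mapsto1/z$, and do not change when
a tangent vector is replaced by its negative.

\item[(M4)] The rational numbers $\zeta_n:=\sigma_n\zeta^\mot(n)$ and
$\ell_n:=\sigma_n\Li^\mot_n(\omega)$ satisfy $\ell_n\ne0$. For even $n$ we have
$\zeta_n=0$. For odd $n$ we have $\ell_n=c_n\zeta_n$, where
$c_n:=\frac12(1-2^{1-n})(1-3^{1-n})$.
\end{itemize}

For odd $n\ge3$ the $3$-adic valuation of $c_n$ is negative, since
$0<2^{n-1}-1<3^{n-1}$. We may therefore rescale every $\sigma_n$ so that
$\zeta_n-\ell_n=1$. Then $\zeta_n=1/(1-c_n)$ for odd $n$, and so
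\begin{equation}\label{eq:three}
  \zeta_n\in3\Z_{(3)}\qquad\text{for all }n\ge2.
\end{equation}
Here $\Z_{(3)}$ is the ring of rationals with denominator prime to $3$.

\begin{proposition}\label{prop:action}
The action of $\sigma_n$ on the paths from $\mathbf1$ to $\omega$ has the form
$\rho_n(W)=\gamma_nW+D_n(W)$. Here $\gamma_n$ is a Lie polynomial of weight $n$,
and $D_n$ is a derivation with $D_n(y)=0$ and $D_n(h)$ a Lie polynomial. Moreover:
\begin{itemize}
\item[\rm(a)] up to terms of $y$-degree at least $2$, we have $\gamma_n=v_n$ and
$D_n(h)=\zeta_nv_{n+1}$;
\item[\rm(b)] for even $n$ we have $D_n=0$, and all terms of $\gamma_n$ have odd
$h$-degree;
\item[\rm(c)] for odd $n$, the derivation $D_n$ preserves the parity of the
$h$-degree.
\end{itemize}
On the paths from $\mathbf1$ to $\omega$, and on those from $\mathbf0$ to
$\mathbf1$ or $\omega$, each $\sigma_n$ raises the $y$-degree by at least $1$.
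\end{proposition}

\begin{proof}
Let $D_n$ be the action on the loops at $\mathbf1$. Let $\gamma_n$ and $\psi_n$
be the images of the element $1$ of the torsors from $\mathbf1$ to $\omega$ and
from $\mathbf1$ to $\mathbf0$. They are Lie polynomials because $1$ is
group-like. Compatibility with composition gives the formula for $\rho_n$. It
also shows that $\sigma_n$ acts by
\[
  W\mapsto D_n(W)-W\psi_n,\qquad W\mapsto\gamma_nW+D_n(W)-W\psi_n,\qquad
  W\mapsto\psi_nW+D_n(W)-W\psi_n
\]
on the paths from $\mathbf0$ to $\mathbf1$, to $\omega$ and to $\mathbf0$
respectively. The last operator kills $x$, so $D_n(h)=D_n(x)=[x,\psi_n]$.

Apply the first two operators to $1$ and take the coefficient of $x^{n-1}y$. By
(M2) this coefficient is $-\zeta_n$ in $-\psi_n$, and $-\ell_n$ in
$\gamma_n-\psi_n$. Up to terms of $y$-degree at least $2$, a Lie polynomial of
weight $n\ge2$ is a multiple of $v_n$. To that order, then, $\psi_n=\zeta_nv_n$
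and $\gamma_n=(\zeta_n-\ell_n)v_n=v_n$. This proves (a) and the final assertion.

The map $z\mapsto1/z$ fixes $1$ and exchanges $\omega$ with $\overline\omega$. It
induces the substitution $\iota$ given by $x\mapsto-x-y$, $y\mapsto y$, which
sends $h$ to $-h$. By (M3), $\iota\rho_n\iota=(-1)^{n-1}\rho_n$, and $\psi_n=0$
for even $n$. This gives (b) and (c).
\end{proof}

\subsection{Independence}

Let $P^\mot$ be the lift of $P$, and put
\[
  E:=\e^{\tau h/3}\e^{-\tau y/2},\qquad S^\mot:=P^\mot E^{-1}.
\]
This series is group-like and has period $S$. Its linear terms lie in
$\cH_1=\Q\tau$ and have period zero, so they vanish. Hence $S^\mot$ lies in the
completion of $\cH\langle u\rangle$. For an index $\bk=(k_1,\ldots,k_r)$, let
$s(\bk)\in\cH_{|\bk|}$ be the coefficient of $v_{k_r}\cdots v_{k_1}$ in $S^\mot$.
By Proposition~\ref{prop:S},
\begin{equation}\label{eq:per}
  \per s(\bk)\in\Q^\times\,i^{|\bk|-r}\SLs(\bk).
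\end{equation}

For an index $\bn=(n_1,\ldots,n_l)$, let $\sigma_\bn$ be the operator
$\sigma_{n_1}\circ\cdots\circ\sigma_{n_l}$ on $\cH$. Operators on coefficients
commute with the $\cH$-linear operators $\rho_n$, and they kill $\tau$. So (M2)
gives
\begin{equation}\label{eq:iter}
  \sigma_\bn S^\mot=\bigl(\rho_{n_l}\cdots\rho_{n_1}P^\mot\bigr)E^{-1}.
\end{equation}

\begin{proposition}\label{prop:vanish}
We have $\sigma_\bn s(\bk)=0$ if $\bn$ is longer than $\bk$. The same holds if
all entries of $\bk$ are odd and some entry of $\bn$ is even.
\end{proposition}

\begin{proof}
All terms of \eqref{eq:iter} have $y$-degree at least $l$, while
$v_{k_r}\cdots v_{k_1}$ has $y$-degree $r$. This proves the first claim.

Applying $\rho_n$ to $P^\mot=S^\mot E$ gives $\sigma_nS^\mot=R_n(S^\mot)$, where
\[
  R_n(W):=\gamma_nW+D_n(W)+W\,D_n(E)E^{-1}.
\]
The series $D_n(E)E^{-1}$ is a Lie series over $\Q[\tau]$ without linear terms,
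and $D_n$ preserves the commutator subalgebra. So $R_n$ acts on the completion of
$\cH\langle u\rangle$. It is defined over $\Q[\tau]$, whence
$\sigma_\bn S^\mot=R_{n_l}\cdots R_{n_1}(S^\mot)$.

Let $\cJ$ be the closed two-sided ideal generated by the $u_{p,q}$ with $p$ even,
that is, by the generators of odd $h$-degree. It contains every element of odd
$h$-degree. By Proposition~\ref{prop:action}(b) and (c), every $R_n$ preserves
$\cJ$, and for even $n$ the image of $R_n$ lies in $\cJ$. Thus
$\sigma_\bn S^\mot\in\cJ$ if $\bn$ has an even entry. No element of $\cJ$
involves a monomial $v_{k_r}\cdots v_{k_1}$ with all $k_j$ odd.
\end{proof}

\begin{theorem}\label{thm:matrix}
Let $I$ be any set of indices of one weight. The rational matrix
$\bigl(\sigma_\bn s(\bk)\bigr)_{\bn,\bk\in I}$ is invertible. Consequently the
elements $\tau^ms(\bk)$, for all $m\ge0$ and all indices $\bk$, form a basis of
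$\cH$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:vanish} the matrix is block triangular with respect to
length. Let $\bn$ and $\bk$ have the same weight and the same length $r$. Taking
the coefficients of weight zero in \eqref{eq:iter}, we see that
$\sigma_\bn s(\bk)$ is the coefficient of $v_{k_r}\cdots v_{k_1}$ in
$\rho_{n_r}\cdots\rho_{n_1}(1)$. Only terms of $y$-degree $r$ matter. By
Proposition~\ref{prop:action}(a) we may therefore replace $\rho_n$ by
\[
  \overline\rho_n(W):=v_nW+\zeta_n\,\delta_n(W),
\]
where $\delta_n$ is the derivation with $\delta_n(y)=0$ and $\delta_n(h)=v_{n+1}$.

We claim that $\delta_n$ preserves $\Z\langle u\rangle$. The derivation $\ad_h$
does so, as $\ad_hu_{p,q}=u_{p+1,q}$. So does $\ad_y$, by induction on $p$ from
\[
  \ad_yu_{0,q}=u_{0,q+1},\qquad
  \ad_yu_{p+1,q}=\ad_h\ad_yu_{p,q}+[u_{0,1},u_{p,q}].
\]
The claim now follows by induction on $p$ from
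\[
  \delta_nu_{0,q}=\ad_y^q(v_{n+1}),\qquad
  \delta_nu_{p+1,q}=\ad_h\delta_nu_{p,q}+[v_{n+1},u_{p,q}].
\]
Together with \eqref{eq:three} this shows that
\[
  \overline\rho_{n_r}\cdots\overline\rho_{n_1}(1)\in
  v_{n_r}\cdots v_{n_1}+3\Z_{(3)}\langle u\rangle .
\]
Each diagonal block is thus congruent to the identity matrix modulo $3$, and the
matrix is invertible.

If $|\bn|=w$ then $\sigma_\bn$ kills $\tau\cH_{w-1}$. So the $s(\bk)$ of weight
$w$ are linearly independent in $\cH/\tau\cH$. By (M1) they form a basis of it in
weight $w$, and the last claim follows.
\end{proof}

\begin{example}
(Weight $5$, length $2$) Here $\zeta_2=0$ and $\zeta_3=3/2$, and
$\delta_3(v_2)=u_{2,2}+[v_2,v_3]$. Hence
\[
  \overline\rho_2\overline\rho_3(1)=v_2v_3,\qquad
  \overline\rho_3\overline\rho_2(1)=\frac32v_2v_3-\frac12v_3v_2+\frac32u_{2,2}.
\]
The block has rows $(1,0)$ and $(\frac32,-\frac12)$, and is the identity modulo $3$.
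\qede
\end{example}

\subsection{Reduction to shifted log-sine integrals}

Part (a) of the next result is Conjecture 2 of \cite{umezawa}. For part (b),
compare Conjecture 4 there.

\begin{theorem}\label{thm:umezawa}
Let $w,d\ge1$.
\begin{itemize}
\item[\rm(a)] Every multiple zeta value of weight $w$ and depth $d$ is a rational
combination of the numbers $\pi^{2m}\SLs(k_1,\ldots,k_r)$ with $2m+|\bk|=w$,
$0\le r\le d$ and all $k_j\ge3$ odd.
\item[\rm(b)] Every multiple Clausen value at $\pi/3$ of weight $w$ and depth $d$
is a rational combination of the numbers $\pi^m\SLs(k_1,\ldots,k_r)$ with
$m+|\bk|=w$, $0\le r\le d$, all $k_j\ge2$ and $r$ odd. The same holds for
multiple Glaisher values with $r$ even.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), let $\xi\in\cH_w$ be the motivic multiple zeta value, and let $I$ be
the set of indices of length at most $d$ with odd entries. In case (b), let $\xi$
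be the motivic polylogarithm at $\omega$, and let $I$ be the set of all indices
of length at most $d$. By the final assertion of Proposition~\ref{prop:action},
and by (M3) in case (a), we have $\sigma_\bn\xi=0$ for all $\bn\notin I$. By
Proposition~\ref{prop:vanish}, also $\sigma_\bn s(\bk)=0$ for $\bk\in I$ and
$\bn\notin I$.

Using Theorem~\ref{thm:matrix}, write
\[
  \xi=\sum_{|\bk|\le w}q_\bk\,\tau^{w-|\bk|}s(\bk),\qquad q_\bk\in\Q.
\]
Suppose that $q_\bk\ne0$ for some $\bk\notin I$, and let $w'$ be the largest
weight of such an index. Applying $\sigma_\bn$ with $\bn\notin I$ and $|\bn|=w'$
gives
\[
  \sum_{\bk\notin I,\ |\bk|=w'}q_\bk\,\sigma_\bn s(\bk)=0.
\]
This contradicts the invertibility in Theorem~\ref{thm:matrix}. So only indices
in $I$ occur, and by \eqref{eq:per}
\[
  \per\xi=\sum_{\bk\in I,\ |\bk|\le w}q'_\bk\,i^{w-r}\,\pi^{w-|\bk|}\SLs(\bk),
  \qquad q'_\bk\in\Q,
\]
where $r$ is the length of $\bk$. In case (b), separate the real and imaginary
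parts. In case (a), take real parts. Only terms with $w-r$ even remain, and for
these $w-|\bk|$ is even because all $k_j$ are odd.
\end{proof}

The integrals \eqref{eq:sls} multiply by shuffling their indices \cite{umezawa}.
Combining Theorem~\ref{thm:umezawa}(a) with the main theorem of \cite{bachmann}
therefore answers the surjectivity question asked there.

\begin{corollary}\label{cor:f}
The map
$f_2^m\otimes f_{k_1}\cdots f_{k_r}\mapsto\pi^{2m}\SLs(k_1,\ldots,k_r)$ is a
homomorphism from the algebra $\Q[f_2]\otimes\Q\langle f_3,f_5,\ldots\rangle$,
in formal letters and with the shuffle product, onto the algebra of multiple zeta
values.
\end{corollary}

\begin{example}
Integration by parts and $\Cl_3(\pi/3)=\zeta(3)/3$ give
$\zeta(3)=\frac32\SLs(3)$, in agreement with $\zeta_3=3/2$. By
Theorem~\ref{thm:umezawa}, $\zeta(5,3)$ is a rational combination of $\pi^8$,
$\pi^2\SLs(3,3)$, $\SLs(3,5)$ and $\SLs(5,3)$. The value $\Gl_{4,1}(\pi/3)$, which
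is presumed irreducible in \cite{bs}, is a rational combination of $\pi^5$,
$\pi\SLs(2,2)$, $\SLs(2,3)$ and $\SLs(3,2)$.
\qede
\end{example}

\section{Reducing polylogarithms}\label{sec:reducing}

The proof of Theorem~\ref{thm:zlobin}(a) uses only the shuffle product, the
relation \eqref{eq:dup} and the two identities of Theorem~\ref{thm:two}. It
therefore applies to formal symbols \eqref{eq:ii} taken modulo the shuffle ideal
that these relations generate. In each weight, the expansion of an Euler sum in
the family \eqref{eq:zlobin} can thus be found by solving a finite linear system
with integer coefficients. Neither a numerical search nor the theory of motives
is needed.

Zlobin and Umezawa also conjecture that their families are linearly independent
over $\Q$. We do not prove this. By Theorem~\ref{thm:zlobin}, the independence of
\eqref{eq:zlobin} is equivalent to Broadhurst's conjecture that the dimension in
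weight $w$ is exactly $f_w$. By Corollary~\ref{cor:f}, the independence of
Umezawa's products of weight $w$ is equivalent to Zagier's conjecture that the
dimension for multiple zeta values is the coefficient of $t^w$ in
$1/(1-t^2-t^3)$. Theorem~\ref{thm:matrix} shows that the motivic lifts of these
products are independent.

\end{document}
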